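\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}\def\R{{\mathbb{R}}}\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}\def\E{{\mathbb{E}}}
\def\bx{{\mathbf{x}}}\def\by{{\mathbf{y}}}\def\bz{{\mathbf{z}}}
\def\bk{{\mathbf{k}}}\def\bp{{\mathbf{p}}}\def\bq{{\mathbf{q}}}
\def\be{{\mathbf{e}}}
\def\sH{{\mathsf{H}}}\def\sF{{\mathsf{F}}}\def\sS{{\mathsf{S}}}
\def\sK{{\mathsf{K}}}
\def\ua{{\uparrow}}\def\da{{\downarrow}}
\def\G{{\Gamma}}\def\D{{\Delta}}\def\g{{\gamma}}\def\s{{\sigma}}
\def\eps{{\varepsilon}}
\def\<{{\langle}}\def\>{{\rangle}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

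\title{Superconducting phase in the BCS model with imaginary magnetic
field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kashima's theorem on the free
energy density, spontaneous symmetry breaking (SSB) and off-diagonal long
range order (ODLRO) in the reduced BCS model with an imaginary magnetic
field. After a Hubbard-Stratonovich transformation the trace over the Fock
space becomes a product of traces of $4\times4$ matrices. The effect of the
time-dependent part of the auxiliary field on this product is majorized by
a power series in one real Gaussian variable, and a one-dimensional
Gaussian integral completes the estimate. No Grassmann integral, determinant
bound, tree expansion or decomposition into scales is needed. The argument
allows a larger range of the coupling constant than the original theorem,
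and shows that the partition function is positive for every attractive
coupling and every volume.
\footnote{\textit{keywords and phrases.} The BCS model, imaginary magnetic
field, spontaneous symmetry breaking, off-diagonal long range order,
Hubbard-Stratonovich transformation, majorant series}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introductory remarks}

The reduced Hamiltonian of Bardeen, Cooper and Schrieffer (\cite{BCS})
couples all Cooper pairs with equal strength, so one expects mean field
theory to describe its infinite-volume limit exactly. In self-adjoint
settings results of this kind have been obtained by large deviations
(\cite{DP}) and by $C^*$-algebraic methods (\cite{BP}). In \cite{K1}
Kashima added an imaginary magnetic field to the model. The Hamiltonian is
then not self-adjoint, and the Gibbs variational principle is not
available. He proved that SSB and ODLRO nevertheless occur, at any
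temperature, for a suitable field and a suitable weak coupling.

The proof in \cite{K1} develops the Grassmann integral approach of Lehmann
(\cite{Leh}) and Mastropietro (\cite{M}). It extracts from the interaction
a part which can be decoupled by one static complex field, and treats the
rest as a quartic Fermionic perturbation. This requires the
Pedra-Salmhofer determinant bound, decay estimates for covariances with
frequency cut-offs, a double-scale tree expansion, and a separate study of
the infinite-volume limit of every order of the expansion. The sequels
\cite{K2}, \cite{K3} treat other dispersion relations within the same
framework. We know of no other proof.

Here we decouple the whole interaction, using a time-dependent field. The
trace then factorizes over the pairs of modes $(\bk\ua,-\bk\da)$. We write
the field as its time average plus a fluctuation. The fluctuation
multiplies the factor of momentum $\bk$ by a quantity $1+\delta_\bk$, and
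the task is to control the Gaussian expectation of
$\prod_\bk(1+\delta_\bk)$. Two observations suffice.
\begin{itemize}
\item By Wick's formula, the expectation of a power series in the
fluctuation is bounded by that of a majorant series in one real Gaussian
variable $x$, whose variance is of the order of the inverse volume.
\item Because the fluctuation has mean zero in time, $1+\delta_\bk$ has the
majorant $e^y-y$ with $y=\sqrt{\kappa_\bk}\,x$, where $\kappa_\bk$ is only
mildly singular on the Fermi surface.
\end{itemize}
As $e^y-y\le e^{y^2}$, what remains is the expectation of
$\exp(x^2\sum_\bk\kappa_\bk)$, which is explicit.

Let us say what is borrowed. The decomposition into pairs of modes is
Anderson's pseudo-spin picture (\cite{A}). The time-dependent
Hubbard-Stratonovich representation of the BCS model and the separation of
its static part are standard in physics (\cite{Mu}, \cite{MSD}); see
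\cite[Section III.B]{NA}, where the fluctuation is kept to quadratic order.
Majorant series go back to Cauchy, and bounding Gaussian moments by the
absolute values of Wick pairings is routine. From \cite{K1} we take the
overall plan, which is to keep the static field exactly and to show that
the remaining factor is within $1/2$ of $1$ uniformly in that field. The
idea of exploiting the vanishing time average of the remainder and the
analysis of the effective potential in Lemma \ref{lem_potential} are also
from there. To our knowledge the majorant in Lemma \ref{lem_one_pair} and
its use are new. No result of the papers just cited is assumed below.

In the next subsection we state the theorem. Section \ref{sec_formulation}
derives the Gaussian integral formulation and the positivity of the
partition function. Section \ref{sec_estimation} contains the main
estimate. In Section \ref{sec_proof} we apply Laplace's method and compare
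our condition on the coupling constant with that of \cite{K1}.

\subsection{The model and the main results}

Let $d,L\in\N$, $\G:=\{0,1,\dots,L-1\}^d$ and $N:=L^d$. The Fermionic
operators $\psi_{\bx\s}^*,\psi_{\bx\s}$ $(\bx\in\G,\ \s\in\{\ua,\da\})$ act
on the Fock space over $\G\times\{\ua,\da\}$ and are extended periodically
to $\bx\in\Z^d$. Throughout we fix
$$
hop\in\{0,1\},\quad \mu\in(-2d,2d),\quad \beta>0,\quad U<0,\quad
\theta\in[0,2\pi/\beta).
$$
With the standard basis $\be_1,\dots,\be_d$ of $\R^d$ and $\g\ge0$, set
\begin{align*}
\sH&:=\sum_{\bx\in\G}\sum_{\s}\Big((-1)^{hop}\sum_{j=1}^d
\psi_{\bx\s}^*(\psi_{\bx+\be_j\s}+\psi_{\bx-\be_j\s})
-\mu\psi_{\bx\s}^*\psi_{\bx\s}\Big)\\
&\qquad+\frac{U}{N}\sum_{\bx,\by\in\G}
\psi_{\bx\ua}^*\psi_{\bx\da}^*\psi_{\by\da}\psi_{\by\ua},\\
\sS_z&:=\frac12\sum_{\bx\in\G}(\psi_{\bx\ua}^*\psi_{\bx\ua}
-\psi_{\bx\da}^*\psi_{\bx\da}),\qquad
\sF:=\g\sum_{\bx\in\G}(\psi_{\bx\ua}^*\psi_{\bx\da}^*
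+\psi_{\bx\da}\psi_{\bx\ua}),\\
\sK&:=\sH+i\theta\sS_z+\sF,\qquad Z_{L,\g}:=\Tr e^{-\beta\sK},\qquad
\<O\>_{L,\g}:=\frac{\Tr(e^{-\beta\sK}O)}{Z_{L,\g}}.
\end{align*}
We write $\int d\bk$ for the \emph{normalized} integral over $[0,2\pi]^d$
and put
\begin{align*}
&e(\bk):=(-1)^{hop}2\sum_{j=1}^d\cos k_j-\mu,\qquad
E(\bk,r):=\sqrt{e(\bk)^2+r^2},\\
&\Theta:=\frac{\pi}{\beta}-\frac{\theta}{2}\in\Big(0,\frac\pi\beta\Big],
\qquad c:=\cos\frac{\beta\theta}{2}=-\cos(\beta\Theta)\in(-1,1],\\
&I(r):=\int d\bk\,\frac{\sinh(\beta E(\bk,r))}
{(c+\cosh(\beta E(\bk,r)))E(\bk,r)},\qquad
J:=\int d\bk\,\frac{1}{\sqrt{\Theta^2+e(\bk)^2}}.
\end{align*}
Here $\sinh(\beta E)/E$ means $\beta$ if $E=0$. The gap equation is
\begin{align}
I(\D)=\frac{2}{|U|}.\label{eq_gap}
\end{align}
The formulas to be proved, for the free energy density, SSB and ODLRO, are
\begin{align}
&\lim_{L\to\infty}\frac{-\log Z_{L,0}}{\beta N}
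=\frac{\D^2}{|U|}-\frac1\beta\int d\bk\,
\log\Big(2e^{-\beta e(\bk)}\big(c+\cosh(\beta E(\bk,\D))\big)\Big),
\label{eq_free}\\
&\lim_{\g\searrow0}\lim_{L\to\infty}
\<\psi_{\bx\ua}^*\psi_{\bx\da}^*\>_{L,\g}
=\lim_{\g\searrow0}\lim_{L\to\infty}
\<\psi_{\bx\da}\psi_{\bx\ua}\>_{L,\g}=-\frac{\D}{|U|}
\quad(\bx\in\Z^d),\label{eq_SSB}\\
&\lim_{\|\bx-\by\|\to\infty}\lim_{L\to\infty}
\<\psi_{\bx\ua}^*\psi_{\bx\da}^*\psi_{\by\da}\psi_{\by\ua}\>_{L,0}
=\frac{\D^2}{U^2}.\label{eq_ODLRO}
\end{align}
Let $\ell:=2d-|\mu|$. Given positive constants $c_1(d),c_2(d)$, define
\begin{align*}
g_d(t)&:=1_{d\ge2}(\log(t^{-1}+1))^{\frac{d}{d+1}}t^{-\frac1{d+1}}
+1_{d=1}(4-\mu^2)^{-\frac12}\log(t^{-1}+1),\\
U_-(\theta)&:=c_1(d)\,\ell^{1-d}\beta\Theta\,
\big(1_{\Theta\le\ell/2}+1_{\Theta>\ell/2}\,\ell^{-1}\Theta\big),\\
U_+(\theta)&:=c_2(d)\big(1+\beta^{d+3}+(1+\beta^{-1})g_d(\Theta)\big)^{-2}.
\end{align*}
In this notation \cite[Theorem 1.3]{K1} reads as follows.

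\begin{theorem}\label{thm_main}
One can choose $c_1(d)>0$ and $c_2(d)\in(0,1]$, depending only on $d$, with
the following properties.
\begin{enumerate}[(i)]
\item If $|U|<U_+(\theta)$, there is $L_0$ such that $Z_{L,\g}$ is real and
positive for all $L\ge L_0$ and $\g\in[0,1]$.
\item If $U_-(\theta)<|U|<U_+(\theta)$, then \eqref{eq_gap} has exactly one
positive solution $\D$, and \eqref{eq_free}, \eqref{eq_SSB},
\eqref{eq_ODLRO} hold.
\item If $\theta<\pi/\beta$ and $|U|<U_+(\theta)$, then \eqref{eq_gap} has
no real solution, and \eqref{eq_free}, \eqref{eq_SSB}, \eqref{eq_ODLRO}
hold with $\D=0$.
\item For each $\beta$ there is $\delta>0$ such that
$U_-(\theta)<U_+(\theta)$ whenever
$\theta\in[2\pi/\beta-\delta,2\pi/\beta)$. For such $\theta$ the hypothesis
of (ii) is therefore met by some $U<0$.
\item If $\theta\ge\pi/\beta$ and $U_-(\theta)<|U|<U_+(\theta)$, then
$|U|<U_+(\theta')$ for all $\theta'\in[0,\pi/\beta)$, so that (iii) applies
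to $(\beta,U,\theta')$.
\end{enumerate}
\end{theorem}

Whatever the constants are, (iv) holds because
$\Theta(1+g_d(\Theta))^2\to0$ as $\Theta\searrow0$, and (v) holds because
$g_d$ is decreasing. We will deduce (i), (ii), (iii) from the next theorem.

\begin{theorem}\label{thm_general}
\begin{enumerate}[(i)]
\item $Z_{L,\g}$ is real and positive for all $U<0$, $L\in\N$, $\g\ge0$.
\item If $I(0)>2/|U|$, the equation \eqref{eq_gap} has exactly one positive
solution; call it $\D$. Otherwise set $\D:=0$. Then \eqref{eq_free},
\eqref{eq_SSB}, \eqref{eq_ODLRO} hold provided that
\begin{align}
16|U|(\beta+2J)<1.\label{eq_small}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{lem_integrals} below, \eqref{eq_small} allows $|U|$ to be of
order $(1+\beta+g_d(\Theta))^{-1}$, whereas $U_+(\theta)$ is at most of the
order of the square of this quantity. The critical case $I(0)=2/|U|$ is
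included. As in \cite{K1}, the condition on $U$ excludes $\D>0$ when
$\theta=0$. We do not recover the temperature-independent bounds on $|U|$
which \cite{K2}, \cite{K3} obtain for other dispersion relations.
\end{remark}

\section{Formulation}\label{sec_formulation}

\subsection{Decomposition into pairs of modes}

Sums and products over momenta run over $\frac{2\pi}{L}\G$, with momenta
taken modulo $2\pi$. Set
$a_{\bk\s}:=N^{-1/2}\sum_{\bx}e^{-i\bk\cdot\bx}\psi_{\bx\s}$,
$n_{\bk\s}:=a_{\bk\s}^*a_{\bk\s}$ and
$$
b_\bk:=a_{\bk\ua}a_{-\bk\da},\qquad
\tau_\bk:=[b_\bk^*,b_\bk]=n_{\bk\ua}+n_{-\bk\da}-1,\qquad
s_\bk:=n_{\bk\ua}-n_{-\bk\da}.
$$
Grouping the modes $\bk\ua$ and $-\bk\da$ identifies the Fock space with
$\bigotimes_\bk\C^4$, and an even operator in these two modes acts only on
the factor $\bk$. We denote the trace on $\C^4$ by $\tr$. Each factor is
the sum of two planes. On the \emph{pair plane}, spanned by the doubly
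occupied and the empty state, we have, in a suitable basis,
$$
b_\bk^*=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
b_\bk=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\tau_\bk=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad s_\bk=0.
$$
On the plane of singly occupied states, $b_\bk=b_\bk^*=\tau_\bk=0$ and
$s_\bk$ has the eigenvalues $\pm1$. For $\phi\in\C$ put
$$
e_\bk:=e(\bk)-\frac{|U|}{2N},\qquad
h_\bk(\phi):=e_\bk\tau_\bk-\phi b_\bk^*-\overline\phi b_\bk,\qquad
E_\bk:=\|h_\bk(\phi)\|=\sqrt{e_\bk^2+|\phi|^2}.
$$
Let $B:=\sum_\bk b_\bk=-\sum_\bx\psi_{\bx\da}\psi_{\bx\ua}$. Using
$e(-\bk)=e(\bk)$ and $2B^*B=B^*B+BB^*+\sum_\bk\tau_\bk$, we find
\begin{align}
\sH+\sF=\sum_\bk e(\bk)+\sum_\bk h_\bk(\g)-\frac{|U|}{2N}(B^*B+BB^*),
\qquad \sS_z=\frac12\sum_\bk s_\bk.\label{eq_hamiltonian}
\end{align}
In particular every $s_\bk$ commutes with $\sH+\sF$ and with $\sK$.

\subsection{Gaussian integral formulation}

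Let $n\in\N$ and $\eps:=\beta/n$. Let $\zeta_1,\dots,\zeta_n$ be
independent centered complex Gaussian variables with $\E\zeta_j^2=0$ and
$\E|\zeta_j|^2=\eps|U|/N$. Define the random $4\times4$ matrix
$$
M_\bk:=e^{-i\beta\theta s_\bk/2}\prod_{j=1}^n
\exp\big(-\eps h_\bk(\g)+\zeta_jb_\bk^*+\overline{\zeta_j}b_\bk\big),
$$
where $j$ increases from left to right.

\begin{lemma}\label{lem_formulation}
For any operator of the form $O=\bigotimes_\bk O_\bk$,
\begin{align}
\Tr(e^{-\beta\sK}O)=e^{-\beta\sum_\bk e(\bk)}\lim_{n\to\infty}
\E\prod_\bk\tr(M_\bk O_\bk).\label{eq_formulation}
\end{align}
\end{lemma}

\begin{proof}
Let $G_j:=\exp(-\eps\sum_\bk h_\bk(\g)+\zeta_jB^*+\overline{\zeta_j}B)$.
For fixed $L$, Taylor's formula and \eqref{eq_hamiltonian} give
$$
\E G_j=1-\eps\Big(\sH+\sF-\sum_\bk e(\bk)\Big)+O(\eps^{3/2}).
$$
Hence $\E(G_1\cdots G_n)=(\E G_1)^n$ converges to
$e^{-\beta(\sH+\sF-\sum_\bk e(\bk))}$. It remains to note that
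$e^{-i\beta\theta\sS_z}G_1\cdots G_n=\bigotimes_\bk M_\bk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general} (i)]
The singly occupied states contribute $2c$ to $\tr M_\bk$. On the pair
plane, expand each exponential in its Dyson series around the diagonal
matrix $-\eps e_\bk\tau_\bk$. Since $\g\ge0$ and $b_\bk,b_\bk^*$ have
non-negative entries, $\tr M_\bk$ is a power series in the
$\zeta_j,\overline{\zeta_j}$ with non-negative coefficients, whose constant
term is at least $2c+2\cosh(\beta e_\bk)>0$. Every monomial in the
$\zeta_j,\overline{\zeta_j}$ has non-negative expectation. We may integrate
term by term, because the sum of the moduli of the terms grows at most
exponentially in $\sum_j|\zeta_j|$. Thus \eqref{eq_formulation} yields
$$
Z_{L,\g}\ge\prod_\bk e^{-\beta e(\bk)}(2c+2\cosh(\beta e_\bk))>0.\qedhere
$$
\end{proof}

We now separate the static part of the field by setting
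$$
\phi:=\g+\frac1\beta\sum_{j=1}^n\zeta_j,\qquad
\xi_j:=\zeta_j-\frac1n\sum_{i=1}^n\zeta_i.
$$
Then $\phi$ is independent of $\xi=(\xi_j)_j$ and has the density
$\frac{\beta N}{\pi|U|}e^{-\beta N|\phi-\g|^2/|U|}$ on $\C$. Moreover
\begin{align}
&\sum_{j=1}^n\xi_j=0,\qquad\E\xi_i\xi_j=0,\qquad
\E\xi_i\overline{\xi_j}=\frac{\eps|U|}{N}\Big(1_{i=j}-\frac1n\Big),
\label{eq_covariance}\\
&M_\bk=e^{-i\beta\theta s_\bk/2}\prod_{j=1}^n
\exp\big(-\eps h_\bk(\phi)+\xi_jb_\bk^*+\overline{\xi_j}b_\bk\big).
\label{eq_M}
\end{align}
Putting $\xi=0$ leads to the following quantities, which do not depend on
$n$:
\begin{align*}
D_\bk&:=\tr e^{-i\beta\theta s_\bk/2-\beta h_\bk(\phi)}
=2c+2\cosh(\beta E_\bk)>0,\\
\omega_\phi\Big(\bigotimes_\bk O_\bk\Big)&:=\prod_\bk D_\bk^{-1}
\tr\big(e^{-i\beta\theta s_\bk/2-\beta h_\bk(\phi)}O_\bk\big),\\
f_L(\phi)&:=-\frac{|\phi-\g|^2}{|U|}
+\frac{1}{\beta N}\sum_\bk\log\big(e^{-\beta e(\bk)}D_\bk\big),\\
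Z^{st}_{L,\g}&:=\frac{\beta N}{\pi|U|}\int_\C e^{\beta Nf_L(\phi)}d^2\phi.
\end{align*}
We extend $\omega_\phi$ linearly to all operators, and let $\nu_L$ be the
probability measure on $\C$ proportional to $e^{\beta Nf_L(\phi)}d^2\phi$.
With $\E_\xi$ denoting the expectation over $\xi$ at fixed $\phi$,
\eqref{eq_formulation} becomes
\begin{align}
\Tr(e^{-\beta\sK}O)=Z^{st}_{L,\g}\lim_{n\to\infty}\int d\nu_L(\phi)\,
\E_\xi\prod_\bk\frac{\tr(M_\bk O_\bk)}{D_\bk}.\label{eq_static}
\end{align}

\section{Estimation of the Gaussian integration}\label{sec_estimation}

\subsection{Majorants}

Let $X_1,\dots,X_{2n}$ be the list
$\xi_1,\dots,\xi_n,\overline{\xi_1},\dots,\overline{\xi_n}$. Consider a
power series $p(x)=\sum_{m\ge0}p_mx^m$ with $p_m\ge0$ and of at most
exponential growth. For a function $P$ of $\xi$ we write $P\prec p(x)$ if,
on the subspace $\sum_j\xi_j=0$, it has some representation
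$$
P=\sum_{m\ge0}\ \sum_{\alpha\in\{1,\dots,2n\}^m}
P_\alpha X_{\alpha_1}\cdots X_{\alpha_m},\qquad |P_\alpha|\le p_m.
$$
If $P\prec p(x)$ and $Q\prec q(x)$, then $P+Q\prec p(x)+q(x)$ and, by
concatenating multi-indices, $PQ\prec p(x)q(x)$.

\begin{lemma}\label{lem_majorant}
Let $x$ be a real centered Gaussian variable with variance
$\s^2:=4\beta|U|/N$. If $P\prec p(x)$, then $|\E_\xi P|\le\E\,p(|x|)$.
\end{lemma}

\begin{proof}
By \eqref{eq_covariance},
$$
\sum_{\alpha,\alpha'=1}^{2n}|\E X_\alpha X_{\alpha'}|
=\frac{2\eps|U|}{N}\cdot2(n-1)\le\s^2.
$$
Wick's formula (\cite{I}) says that $\E X_{\alpha_1}\cdots X_{\alpha_m}$
vanishes for odd $m$, and for even $m$ is the sum, over the $(m-1)!!$
pairings, of the products of covariances. So for even $m$,
$$
\sum_\alpha|\E X_{\alpha_1}\cdots X_{\alpha_m}|\le(m-1)!!\,\s^m=\E|x|^m.
$$
Multiply by $p_m$ and sum over $m$. Termwise integration is justified by
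the integrability of $p(\sum_\alpha|X_\alpha|)$.
\end{proof}

\subsection{One pair of modes}

Set
$$
\delta_\bk:=\frac{\tr M_\bk}{D_\bk}-1,\qquad
\kappa_\bk:=1+\frac{2}{\beta\sqrt{\Theta^2+e_\bk^2}}.
$$

\begin{lemma}\label{lem_one_pair}
The following hold for all $\phi\in\C$ and $n\in\N$.
\begin{enumerate}[(i)]
\item $\delta_\bk\prec e^{\sqrt{\kappa_\bk}x}-1-\sqrt{\kappa_\bk}\,x$.
\item If $O$ acts on the factor $\bk$ and $\|O\|\le1$, then
$|\omega_\phi(O)|\le4\kappa_\bk^2$ and
$$
D_\bk^{-1}\tr(M_\bk O)-\omega_\phi(O)\prec\kappa_\bk^2(e^x-1).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $\bk$ and write $h=h_\bk(\phi)$. Since
$0<\beta\Theta\le\pi$,
$$
D=4\sinh^2\frac{\beta E}{2}+4\sin^2\frac{\beta\Theta}{2}
\ge\frac{\beta^2}{4}(E^2+\Theta^2).
$$
Also $e^{\beta E/2}\le1+2\sinh(\beta E/2)\le1+\sqrt D$, and
$e^{\beta E}-1=2e^{\beta E/2}\sinh(\beta E/2)\le e^{\beta E/2}\sqrt D$. As
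$1+D^{-1/2}\le\kappa$, it follows that
\begin{align}
\frac{e^{\beta E}}{D}\le\kappa^2,\qquad\frac{e^{\beta E}-1}{D}\le\kappa.
\label{eq_kappa}
\end{align}
The first inequality gives the bound on $\omega_\phi(O)$.

Let $v(t):=\eps^{-1}(\xi_jb^*+\overline{\xi_j}b)$ for
$(j-1)\eps\le t<j\eps$. The Dyson series of \eqref{eq_M} is
$M=e^{-i\beta\theta s/2-\beta h}+\sum_{m\ge1}T_m$, where
$$
T_m:=\int_{0<t_1<\dots<t_m<\beta}e^{-t_1h}v(t_1)e^{-(t_2-t_1)h}v(t_2)
\cdots v(t_m)e^{-(\beta-t_m)h}\,dt.
$$
The factor $e^{-i\beta\theta s/2}$ is absent from $T_m$ because $T_m$ is
supported on the pair plane. Write $T_m$ as $1/m!$ times the integral of
the time-ordered integrand over $[0,\beta]^m$. Each $X_\alpha$ occurs in
$v(t)$ on one interval of length $\eps$, with the weight $\eps^{-1}$. Hence
the coefficient of $X_{\alpha_1}\cdots X_{\alpha_m}$ in $T_m$ is $1/m!$
times an average of matrices
$$
W=e^{-u_0h}\,b^\#e^{-u_1h}\cdots b^\#e^{-u_mh},\qquad
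u_i\ge0,\quad\sum_iu_i=\beta,
$$
where each $b^\#$ is $b$ or $b^*$. These have rank one and norm one, and
$\|h\|=E$. Expanding the exponentials in powers of $h$ therefore gives
$|\tr(WO)|\le e^{\beta E}$ and $|\tr W-\tr W|_{h=0}|\le e^{\beta E}-1$. By
\eqref{eq_kappa},
\begin{align}
\frac{\tr(T_mO)}{D}\prec\kappa^2\frac{x^m}{m!},\qquad
\frac{\tr T_m-\tr T_m|_{h=0}}{D}\prec\kappa\frac{x^m}{m!}.
\label{eq_two_bounds}
\end{align}
Summing the first relation over $m\ge1$ proves (ii).

For (i) we use $\int_0^\beta v\,dt=0$. By cyclicity of the trace,
$$
\tr T_1=\tr\Big(e^{-\beta h}\int_0^\beta v\,dt\Big)=0,\qquad
\tr T_2|_{h=0}=\frac12\tr\Big(\Big(\int_0^\beta v\,dt\Big)^2\Big)=0.
$$
Furthermore $\tr T_3|_{h=0}=0$, since a product of three off-diagonal
$2\times2$ matrices is off-diagonal. Apply the second relation of
\eqref{eq_two_bounds} for $m=2,3$, and the first with $O=1$ for $m\ge4$.
The result is
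$$
\delta\prec\kappa\Big(\frac{x^2}{2!}+\frac{x^3}{3!}\Big)
+\kappa^2\sum_{m\ge4}\frac{x^m}{m!}.
$$
As $\kappa\ge1$, the coefficient of $x^m$ is at most $\kappa^{m/2}/m!$ for
every $m\ge2$.
\end{proof}

\begin{remark}
The cancellations for $m=2,3$ are essential. Without them $\kappa_\bk^2$
would replace $\kappa_\bk$ in (i). Since the integrand of $I(0)$ is bounded
by $2\beta\kappa_\bk^2$ in the limit $L\to\infty$, the resulting condition
on $U$ would force $\D=0$.
\end{remark}

\subsection{The product over all momenta}

Call an operator \emph{admissible} if it equals $\sum_ia_iO^{(i)}$, where
$\sum_i|a_i|\le2$ and each $O^{(i)}$ is a product $O_\bk O_\bp$ of two
operators of norm at most $1$ acting on factors $\bk\ne\bp$. One of the two
may be the identity. In this subsection $C$ denotes constants independent
of $L$, $n$, $\g$, $\phi$ and the operator. Since
$\kappa_\bk\le1+2/(\beta\Theta)$, Lemma \ref{lem_one_pair} (ii) shows that
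$|\omega_\phi(O)|\le C$ for admissible $O$.

\begin{proposition}\label{prop_main}
Assume \eqref{eq_small}. For all sufficiently large $L$, all $\g\ge0$, all
admissible $O$ and all $w\in\C$,
\begin{align}
&\frac12\le\frac{Z_{L,\g}}{Z^{st}_{L,\g}}\le\frac32,\label{eq_ratio}\\
&|\<O\>_{L,\g}-w|\le3\int d\nu_L(\phi)\,|\omega_\phi(O)-w|+CN^{-1/2}.
\label{eq_expectation}
\end{align}
\end{proposition}

\begin{proof}
By convergence of Riemann sums, $\s^2\sum_\bk\kappa_\bk$ tends to
$4|U|(\beta+2J)<1/4$. Take $L\ge2$ so large that
$\s^2\sum_\bk\kappa_\bk\le1/4$. For $y\ge0$ we have
$1\le e^y-y\le e^{y^2}$; for $y\le1$ this follows from
$e^y\le1+y+y^2$, and for $y\ge1$ it is clear. Therefore
\begin{align}
p(x):=\prod_\bk\big(e^{\sqrt{\kappa_\bk}x}-\sqrt{\kappa_\bk}\,x\big)
\quad\text{satisfies}\quad p(|x|)\le e^{x^2/(4\s^2)}.\label{eq_p}
\end{align}
By Lemma \ref{lem_one_pair} (i), $\prod_\bk(1+\delta_\bk)-1\prec p(x)-1$.
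Set $R(\phi):=\E_\xi\prod_\bk(1+\delta_\bk)$. Lemma \ref{lem_majorant} gives
$$
|R(\phi)-1|\le\E\,e^{x^2/(4\s^2)}-1=\sqrt2-1<\frac12.
$$
This, \eqref{eq_static} with $O=1$ and $Z_{L,\g}>0$ prove \eqref{eq_ratio}.

Next let $O=O_\bk O_\bp$ as in the definition of admissibility. Lemma
\ref{lem_one_pair} (ii), applied to $O_\bk$, $O_\bp$ and the identity,
shows that
$$
\frac{\tr(M_\bk O_\bk)}{D_\bk}\,\frac{\tr(M_\bp O_\bp)}{D_\bp}
-\omega_\phi(O)(1+\delta_\bk)(1+\delta_\bp)\prec C(e^{2x}-1).
$$
Multiply this by $\prod_{\bq\ne\bk,\bp}(1+\delta_\bq)\prec p(x)$. By Lemma
\ref{lem_majorant} and \eqref{eq_p}, the expectation $\E_\xi$ in
\eqref{eq_static} differs from $R(\phi)\omega_\phi(O)$ by at most
$$
C\,\E\big[(e^{2|x|}-1)e^{x^2/(4\s^2)}\big]\le C\s\le CN^{-1/2}.
$$
By linearity, for every admissible $O$,
$$
|\Tr(e^{-\beta\sK}(O-w))|\le Z^{st}_{L,\g}
\Big(\frac32\int d\nu_L(\phi)\,|\omega_\phi(O)-w|+CN^{-1/2}\Big).
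$$
Dividing by $Z_{L,\g}\ge Z^{st}_{L,\g}/2$ gives \eqref{eq_expectation}.
\end{proof}

\section{Proof of the theorems}\label{sec_proof}

\subsection{The static integral}

Fix $\g\ge0$. As $L\to\infty$, $f_L$ converges locally uniformly to
$$
f(\phi):=-\frac{|\phi-\g|^2}{|U|}+\frac1\beta\int d\bk\,
\log\Big(2e^{-\beta e(\bk)}\big(c+\cosh(\beta E(\bk,|\phi|))\big)\Big).
$$
Since $D_\bk\le4e^{\beta E_\bk}$, there is a constant $C$, independent of
$L$, such that
\begin{align}
f_L(\phi)\le C-\frac{|\phi|^2}{2|U|}\qquad(\phi\in\C).\label{eq_tail}
\end{align}

\begin{lemma}\label{lem_potential}
The continuous function $I$ decreases strictly to $0$ on $[0,\infty)$, so
the number $\D$ in Theorem \ref{thm_general} is well defined, and
$\D I(\D)/2=\D/|U|$. If $\g=0$, the set of maximum points of $f$ is
$\{|\phi|=\D\}$. If $\g>0$, it consists of one point $r_\g>0$, and
$r_\g\to\D$ as $\g\searrow0$.
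\end{lemma}

\begin{proof}
For $u>0$,
$$
\frac{\sinh u}{u(c+\cosh u)}=\frac{\tanh(u/2)}{u}
\Big(1+\frac{1-c}{c+\cosh u}\Big).
$$
The first factor decreases strictly to $0$ and the second is positive and
non-increasing. This proves the claims on $I$ and $\D$. On a circle
$|\phi|=r>0$ the function $f$ is constant if $\g=0$, and is maximal only at
$\phi=r$ if $\g>0$. For $r>0$,
$$
\frac{d}{dr}f(r)=r\Big(I(r)-\frac{2}{|U|}+\frac{2\g}{|U|r}\Big),
$$
and the bracket is strictly decreasing in $r$. If $\g=0$, it is positive
for $r<\D$ and negative for $r>\D$. If $\g>0$, it has exactly one zero
$r_\g$, and $r_\g>\D$. For fixed $r>\D$ it is negative once $\g$ is small,
and then $r_\g<r$.
\end{proof}

\begin{lemma}\label{lem_laplace}
Assume \eqref{eq_small}. Then $(\beta N)^{-1}\log Z_{L,\g}\to\max f$ as
$L\to\infty$. Let $O_L$ be admissible operators such that
$\phi\mapsto\omega_\phi(O_L)$ converges locally uniformly to a function
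which equals $w$ at all maximum points of $f$. Then $\<O_L\>_{L,\g}\to w$.
\end{lemma}

\begin{proof}
This is Laplace's method. By \eqref{eq_tail}, for any Borel set
$S\subset\C$,
$$
\int_Se^{\beta Nf_L}d^2\phi\le Ce^{\beta(N-1)\sup_Sf_L}.
$$
For any $a>0$ there is a disk on which $f_L\ge\max f-a$ for large $L$.
Since $\sup f_L\to\max f$, these two facts give
$(\beta N)^{-1}\log Z^{st}_{L,\g}\to\max f$, and \eqref{eq_ratio} gives the
first claim. If $S$ is the complement of a neighborhood of the maximum
points, then $\sup_Sf_L\le\max f-2a$ for some $a>0$ and all large $L$, so
the same two facts give $\nu_L(S)\to0$. The functions $\omega_\phi(O_L)$
are continuous and uniformly bounded. Hence
$\int d\nu_L\,|\omega_\phi(O_L)-w|\to0$, and \eqref{eq_expectation} gives
the second claim.
\end{proof}

\subsection{The infinite-volume limits}

\begin{proof}[Proof of Theorem \ref{thm_general} (ii)]
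Lemmas \ref{lem_potential} and \ref{lem_laplace} with $\g=0$ give
\eqref{eq_free}.

On the pair plane
$e^{-\beta h_\bk(\phi)}=\cosh(\beta E_\bk)-h_\bk(\phi)\sinh(\beta
E_\bk)/E_\bk$. Therefore
\begin{align}
&\omega_\phi(b_\bk)=\overline{\omega_\phi(b_\bk^*)}
=\frac{\phi\sinh(\beta E_\bk)}{E_\bk D_\bk},\label{eq_omega_b}\\
&\omega_\phi(n_{\bk\ua})=\overline{\omega_\phi(n_{-\bk\da})}
=\frac{e^{-i\beta\theta/2}+\cosh(\beta E_\bk)
-e_\bk\sinh(\beta E_\bk)/E_\bk}{D_\bk}.\label{eq_omega_n}
\end{align}
In particular $\omega_\phi(B/N)\to\phi I(|\phi|)/2$ locally uniformly.

Because $s_\bk$ commutes with $\sK$, a monomial in the
$a_{\bp\s},a_{\bp\s}^*$ has expectation zero unless it commutes with every
$s_\bk$. Expanding in Fourier modes, we obtain
$$
\<\psi_{\bx\da}\psi_{\bx\ua}\>_{L,\g}=-\<B/N\>_{L,\g},\qquad
\<\psi_{\bx\ua}^*\psi_{\bx\da}^*\>_{L,\g}=-\<B^*/N\>_{L,\g}.
$$
The operators $B/N$ and $B^*/N$ are admissible. For $\g>0$, Lemma
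\ref{lem_laplace} shows that both expectations converge to
$-r_\g I(r_\g)/2$. By Lemma \ref{lem_potential} this tends to $-\D/|U|$ as
$\g\searrow0$, which is \eqref{eq_SSB}.

Now let $\g=0$ and $\bz:=\bx-\by$. The monomial
$a^*_{\bk_1\ua}a^*_{-\bk_2\da}a_{-\bk_3\da}a_{\bk_4\ua}$ commutes with every
$s_\bk$ only if $(\bk_1,\bk_3)=(\bk_2,\bk_4)$ or
$(\bk_1,\bk_3)=(\bk_4,\bk_2)$. Hence
$\<\psi_{\bx\ua}^*\psi_{\bx\da}^*\psi_{\by\da}\psi_{\by\ua}\>_{L,0}
=\<O_L\>_{L,0}$ for the admissible operator
$$
O_L:=\frac{1}{N^2}\sum_{\bk,\bp}b_\bk^*b_\bp
+\frac1{N^2}\sum_{\bk\ne\bp}e^{-i(\bk-\bp)\cdot\bz}n_{\bk\ua}n_{-\bp\da}.
$$
The functional $\omega_\phi$ factorizes over distinct momenta, and adding
or removing terms with $\bk=\bp$ costs $O(1/N)$. Let $\rho(\bk,|\phi|)$ be
the right-hand side of \eqref{eq_omega_n} with $e(\bk)$ in place of $e_\bk$,
also inside $E_\bk$ and $D_\bk$. This is a continuous function. By
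\eqref{eq_omega_b} and \eqref{eq_omega_n}, locally uniformly in $\phi$,
$$
\omega_\phi(O_L)\to\Big(\frac{|\phi|I(|\phi|)}{2}\Big)^2
+\Big|\int d\bk\,e^{-i\bk\cdot\bz}\rho(\bk,|\phi|)\Big|^2.
$$
The limit depends only on $|\phi|$. Lemmas \ref{lem_potential} and
\ref{lem_laplace} thus give
$$
\lim_{L\to\infty}
\<\psi_{\bx\ua}^*\psi_{\bx\da}^*\psi_{\by\da}\psi_{\by\ua}\>_{L,0}
=\frac{\D^2}{U^2}+\Big|\int d\bk\,e^{-i\bk\cdot\bz}\rho(\bk,\D)\Big|^2.
$$
The last term vanishes as $\|\bz\|\to\infty$ by the Riemann-Lebesgue lemma.
This proves \eqref{eq_ODLRO}.
\end{proof}

\subsection{Completion of the proof of the main theorem}

It remains to estimate the two integrals $J$ and $I(0)$.

\begin{lemma}\label{lem_integrals}
\begin{enumerate}[(i)]
\item There is $C_d\ge1$, depending only on $d$, such that
$\beta+2J\le C_d(1+\beta+g_d(\Theta))$.
\item With $t:=\min\{\Theta,\ell/2\}$,
$$
I(0)\ge\frac{\ell^{d-1}t}{(2\pi)^dd^{2d-1}\beta\Theta^2}.
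$$
\end{enumerate}
\end{lemma}

\begin{proof}
Under the measure $d\bk$ we have $e(\bk)=u_1+\dots+u_d-\mu$, where the
$u_j$ are independent with the density
$\varrho(u)=\pi^{-1}(4-u^2)^{-1/2}\ge(2\pi)^{-1}$ on $(-2,2)$.

(i) Let $d\ge2$. Since $\varrho\in L^r$ for all $1\le r<2$, Young's
inequality gives $\varrho*\varrho\in L^{d+1}$, and hence
$\varrho^{*d}\in L^{d+1}$. By H\"older's inequality,
$$
J\le\|\varrho^{*d}\|_{d+1}\,
\big\|(\Theta^2+u^2)^{-1/2}\big\|_{L^{(d+1)/d}(du)}
=C_d'\,\Theta^{-\frac1{d+1}}.
$$
Finally $\Theta^{-1/(d+1)}\le1+g_d(\Theta)/\log2$, as one sees by treating
$\Theta\le1$ and $\Theta>1$ separately.

Let $d=1$. Choose $k_0\in(0,\pi)$ with $e(k_0)=0$, and set
$\lambda:=2\sin k_0=\sqrt{4-\mu^2}$. For $k\in[0,\pi]$, concavity of the
sine gives
$$
|e(k)|=4\sin\frac{k+k_0}{2}\,\sin\frac{|k-k_0|}{2}
\ge\frac{\lambda}{\pi}|k-k_0|.
$$
Therefore
$$
J\le\frac2\lambda\int_0^\lambda\frac{du}{\sqrt{\Theta^2+u^2}}
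\le\frac{2\sqrt2}{\lambda}\log\Big(1+\frac2\Theta\Big)\le6g_1(\Theta).
$$

(ii) Suppose that $|e(\bk)|\le t$. Since $t\le\Theta$ and
$\beta\Theta\le\pi$, we have
$c+\cosh(\beta e(\bk))\le\cosh(\beta\Theta)-\cos(\beta\Theta)
\le2\beta^2\Theta^2$. So the integrand of $I(0)$ is at least
$(2\beta\Theta^2)^{-1}$ there. The set of $(u_1,\dots,u_d)$ defined by
$$
\Big|u_j-\frac\mu d\Big|\le\frac{\ell}{2d^2}\quad(j<d),\qquad
|u_1+\dots+u_d-\mu|\le\frac td
$$
has volume $(\ell/d^2)^{d-1}\cdot2t/d$. On it $|u_j-\mu/d|\le\ell/d$ for
all $j\le d$, so it lies in $[-2,2]^d$. Hence the set $\{|e(\bk)|\le t\}$
has measure at least $(2\pi)^{-d}$ times this volume, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Choose $c_1(d):=4(2\pi)^dd^{2d-1}$ and $c_2(d):=(32C_d)^{-1}$. The claims
(iv) and (v) were proved after the statement, and (i) is contained in
Theorem \ref{thm_general} (i). Since
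$$
1+\beta+g_d(\Theta)\le2\big(1+\beta^{d+3}+(1+\beta^{-1})g_d(\Theta)\big)^2,
$$
Lemma \ref{lem_integrals} (i) shows that $|U|<U_+(\theta)$ implies
\eqref{eq_small}. Thus Theorem \ref{thm_general} (ii) applies under the
hypotheses of both (ii) and (iii).

For (ii), note that $U_-(\theta)\ge c_1(d)\ell^{1-d}\beta\Theta^2/(2t)$. By
Lemma \ref{lem_integrals} (ii), $|U|>U_-(\theta)$ then implies
$|U|I(0)>2$. So \eqref{eq_gap} has exactly one positive solution.

For (iii), $\theta<\pi/\beta$ gives $c>0$, so the integrand of $I(r)$ is at
most $\tanh(\beta E)/E\le\beta$. By \eqref{eq_small},
$I(r)\le\beta<2/|U|$ for every real $r$. So \eqref{eq_gap} has no real
solution and $\D=0$.
\end{proof}

\section*{Notation}
\begin{center}
\begin{tabular}{lll}
Notation & Description & Reference\\
\hline
$N,\ \Theta,\ c,\ \ell$ & $L^d$, $\pi/\beta-\theta/2$,
$\cos(\beta\theta/2)$, $2d-|\mu|$ & Subsection 1.2\\
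$I(r),\ J$ & integrals in \eqref{eq_gap} and \eqref{eq_small}
& Subsection 1.2\\
$b_\bk,\ s_\bk,\ h_\bk(\phi)$ & operators on one pair of modes
& Subsection 2.1\\
$\phi,\ \xi$ & static field, fluctuation & Subsection 2.2\\
$D_\bk,\ \omega_\phi,\ \nu_L$ & static trace, expectation, measure
& Subsection 2.2\\
$\prec,\ \s^2$ & majorization, $4\beta|U|/N$ & Subsection 3.1\\
$\delta_\bk,\ \kappa_\bk$ & relative correction, its weight
& Subsection 3.2
\end{tabular}
\end{center}

\end{document}
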